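\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Classification of Generalized Macdonald Operators]
{A Classification of Generalized Macdonald Operators for the Simply Laced Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the commuting families of difference operators on a weight lattice of type $A$, $D$ or $E$ whose shifts are the weights of the fundamental representations. The coefficients are arbitrary functions on the lattice: no Weyl-group symmetry, analyticity or factorization over the roots is assumed. Under a nondegeneracy condition on the two highest coefficients, every such family is equivalent to the elliptic Macdonald--Ruijsenaars operators or to one of their trigonometric or rational degenerations. As a by-product, the higher Macdonald operators of types $E_6$, $E_7$ and $E_8$ are characterized by linear commutation relations.
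\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The Macdonald polynomials are diagonalized by a commutative algebra of difference operators with one generator for each fundamental weight \cite{mac:affine}. Macdonald wrote down the operators for the minuscule and quasi-minuscule weights, and van Diejen and Emsiz found a compact formula for all small weights \cite{die-ems:generalized}. Their formula gives a full set of generators for the classical root systems, but it misses one generator for $E_6$, three for $E_7$ and six for $E_8$. The algebra has an elliptic deformation, due to Ruijsenaars in type $A$ \cite{rui:complete} and to Cherednik and Komori--Hikami in general \cite{che:difference,kom-hik:affine}. All these operators have the same shape: the shifts fill out the saturated set of a dominant weight. It is natural to ask how far the Macdonald operators can be generalized within this shape.

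For differential operators, Oshima and Sekiguchi answered the corresponding question for the classical Weyl groups, assuming invariant analytic coefficients \cite{osh-sek:commuting} (see also \cite{osh:completely}). For difference operators, Byatt-Smith and Braden solved the functional equation that arises in type $A$ when the coefficients are assumed to be products of a single analytic pair function \cite{bya-bra:functional}. Letzter and Stokman determined the centralizer of a given Macdonald operator within an algebra of invariant difference operators \cite{let-sto:macdonald}.

In this paper we answer the question for all simply laced root systems of rank at least two, including the exceptional ones. We allow arbitrary functions on the weight lattice as coefficients, and impose only commutativity and a nondegeneracy condition. The conclusion is that the known operators are the only ones. Thus the elliptic curve, the factorization of the extremal coefficients over the roots, and the Weyl-group symmetry all follow from commutativity. We do not treat root systems with two root lengths, and we do not give a new closed formula for the generators.

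Section \ref{sec2} introduces the class of operators. Section \ref{sec3} contains the classification (Theorem \ref{main:thm}) and Section \ref{sec4} some consequences. The three steps of the proof are carried out in the appendix.

\section{Macdonald systems}\label{sec2}
Let $R$ be a root system of type $A_n$ ($n\geq 2$), $D_n$ ($n\geq 4$), $E_6$, $E_7$ or $E_8$, with $\langle\alpha,\alpha\rangle=2$ for all roots. We write $W$, $Q$ and $P$ for the Weyl group, the root lattice and the weight lattice, and $Q^+$ for the set of sums of positive roots. The simple roots $\alpha_i$, simple reflections $s_i$ and fundamental weights $\omega_i$ are numbered as in \cite{bou:groupes}, and $i\sim j$ means that the nodes $i,j$ of the Dynkin diagram are joined. For $\lambda\in P$ put $\lambda_i:=\langle\lambda,\alpha_i\rangle$, and let $\hgt\lambda$ be the sum of the coordinates of $\lambda$ in the basis of simple roots. For $\lambda$ dominant, $P_\lambda$ is the union of the orbits $W\mu$ of the dominant weights $\mu\leq\lambda$.

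We consider operators $\sum_\nu a_\nu T_\nu$ on functions $P\to\mathbb{C}$, where $(T_\nu\psi)(x):=\psi(x+\nu)$ and the $a_\nu:P\to\mathbb{C}$ are arbitrary. The support of the operator is the finite set of $\nu$ for which $a_\nu$ is not identically zero.

\begin{definition}[Macdonald System]
A \emph{Macdonald system} is a family of commuting operators
\begin{equation}
D_i=\sum_{\nu\in P_{\omega_i}}a_{i,\nu}T_\nu\qquad (i=1,\ldots,n)
\end{equation}
whose \emph{vertex coefficients} $a_{i,\nu}$, $\nu\in W\omega_i$, vanish nowhere on $P$.
\end{definition}

For $\lambda$ dominant put $D^\lambda:=\prod_iD_i^{\lambda_i}$. Two systems are \emph{equivalent} if they are related by a sequence of the following operations:
\begin{itemize}
\item a gauge transformation, i.e. conjugation by a nowhere vanishing function;
\item a rescaling of the $D_i$ by nonzero constants;
\item a triangular change $D_i\mapsto D_i+\sum_{\mu<\omega_i}c_\mu D^\mu$, with $\mu$ dominant and $c_\mu\in\mathbb{C}$.
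\end{itemize}

The operator $D^\lambda$ is supported in $P_\lambda$. For $\nu\in W\lambda$ we denote its term with shift $\nu$ by $A_\nu$ and call it a \emph{vertex term}. For dominant $\lambda,\lambda'$, the weight $w(\lambda+\lambda')$ is the sum of an element of $P_\lambda$ and an element of $P_{\lambda'}$ in only one way. Hence $A_\nu A_{\nu'}=A_{\nu'}A_\nu=A_{\nu+\nu'}$ whenever $\nu$ and $\nu'$ lie in a common closed Weyl chamber. In particular, there is a gauge in which $A_{\omega_i}=T_{\omega_i}$ for all $i$.

Since $s_i\omega_i+\omega_i=\sum_{j\sim i}\omega_j$, the relations
\begin{equation}\label{exchange:eq}
A_{ws_i\omega_i}A_{w\omega_i}=F_{w,i}\prod_{j\sim i}A_{w\omega_j}\qquad (w\in W)
\end{equation}
define nowhere vanishing, gauge-invariant functions $F_{w,i}$. All vertex terms in \eqref{exchange:eq} commute with $A_{w\omega_l}$ for $l\neq i$. So $F_{w,i}$ depends only on the integer $m=\langle w\alpha_i,x\rangle$, and we regard it as a sequence $F_{w,i}(m)$. Write $F_i:=F_{1,i}$. In the gauge just mentioned,
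\begin{equation*}
D_i=T_{\omega_i}+F_i(\langle\alpha_i,x\rangle)\,T_{\omega_i-\alpha_i}+\text{lower terms}.
\end{equation*}

\begin{definition}[Nondegeneracy]
A sequence $F:\mathbb{Z}\to\mathbb{C}$ is \emph{nondegenerate} if no nontrivial relation
$c_0+c_1F(m-1)+c_2F(m)+c_3F(m+1)=0$ holds for infinitely many $m$. A Macdonald system is nondegenerate if $F_1,\ldots,F_n$ are.
\end{definition}

Some condition of this kind is needed. Any operators with constant coefficients commute. Moreover, for $R=A_2$ and an \emph{arbitrary} sequence $f$, the operators
\[
T_{\omega_1}+f(\langle\alpha_1,x\rangle)T_{\omega_2-\omega_1}+T_{-\omega_2}
\quad\text{and}\quad
T_{\omega_2}+T_{\omega_1-\omega_2}+f(\langle\alpha_1,x\rangle)T_{-\omega_1}
\]
commute.

\section{The classification}\label{sec3}
Let $[z]$ be one of the functions $\vartheta_1(z|\tau)/\vartheta_1'(0|\tau)$, $\sin z$ or $z$. Its zero set $\Omega$ is $\pi\mathbb{Z}+\pi\tau\mathbb{Z}$, $\pi\mathbb{Z}$ or $\{0\}$, respectively. We call a complex number \emph{torsion} if its class in $\mathbb{C}/\Omega$ has finite order. For a step $h$ and a coupling $g$ put
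\begin{equation}
v(z):=\frac{[z+g]}{[z][g]},\qquad \varphi(z):=v(-z)v(z-h).
\end{equation}
In the trigonometric and rational cases we also allow $g=\infty$, meaning $v(z)=\cot z-\sqrt{-1}$ and $v(z)=1/z$, respectively. For $\nu\in P$ and $y\in P\otimes\mathbb{C}$ let
\begin{equation}\label{V:eq}
V_\nu(y):=\prod_{\substack{\alpha\in R\\ \langle\alpha,\nu\rangle>0}}\ \prod_{k=0}^{\langle\alpha,\nu\rangle-1}v(\langle\alpha,y\rangle+kh).
\end{equation}

\begin{definition}[Admissible Parameters]
The parameters $(\Omega,h,g,\xi)$, with $\xi\in P\otimes\mathbb{C}$, are \emph{admissible} if $h$ is not torsion, $g\notin\Omega\cup(h+\Omega)$, and $v(\langle\alpha,\xi\rangle+kh)$ is finite and nonzero for all $\alpha\in R$ and $k\in\mathbb{Z}$. The associated \emph{standard vertex terms} are $A_\nu=V_\nu(\xi+hx)T_\nu$.
\end{definition}

When standard vertex terms are substituted in \eqref{exchange:eq}, the factors of all roots other than $\pm w\alpha_i$ cancel. What remains is
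\begin{equation}\label{Fstandard:eq}
F_{w,i}(m)=\varphi(\langle w\alpha_i,\xi\rangle+mh).
\end{equation}
The function $\varphi$ is rational on the algebraic group $\mathbb{C}/\Omega$. It satisfies $\varphi(-z)=\varphi(z+h)$ and has simple poles at $0$ and $h$ only. Hence $1$, $\varphi(z-h)$, $\varphi(z)$, $\varphi(z+h)$ are linearly independent, and the sequences \eqref{Fstandard:eq} are nondegenerate.

\begin{theorem}[Classification]\label{main:thm}
Let $R$ be of type $A_n$ $(n\geq2)$, $D_n$ $(n\geq 4)$, $E_6$, $E_7$ or $E_8$.
\begin{itemize}
\item[a)] For all admissible parameters there is a Macdonald system with the associated standard vertex terms. It is unique up to triangular changes.
\item[b)] Every nondegenerate Macdonald system is equivalent to one of the systems in \textup{a)}.
\end{itemize}
\end{theorem}

\begin{proof}
The proof has three steps, which are detailed in the appendix.

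(i) The faces of type $A_2$ force the points $(F_i(m+1),F_i(m))$ onto a plane cubic. The group law of this cubic shows that the vertex terms are standard after a rescaling and a gauge transformation (Proposition \ref{vertex:prp}).

(ii) Standard vertex terms determine all other coefficients, up to triangular changes (Proposition \ref{unique:prp}).

(iii) A system with standard vertex terms exists for all admissible parameters (Proposition \ref{exist:prp}).

Steps (ii) and (iii) give a), and step (i) then gives b).
\end{proof}

Existence is known when $g$ is finite and not torsion. In that case the systems in a) are the Macdonald--Ruijsenaars operators of \cite{che:difference,kom-hik:affine} and their limits, restricted to $\xi+hP$. The new content lies in steps (i) and (ii). In type $A$ all fundamental weights are minuscule, so step (ii) is empty. The main work is therefore in types $D$ and $E$.

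\section{Some consequences}\label{sec4}
The parameters of a nondegenerate system can be read off from its two highest coefficients.

\begin{corollary}[Two Coefficients Suffice]\label{two:cor}
Two nondegenerate Macdonald systems are equivalent if and only if, for each $i$, their sequences $F_i$ are proportional.
\end{corollary}

\begin{proof}
Gauge transformations and triangular changes preserve $F_i$. The rescaling $D_i\mapsto t_iD_i$ multiplies $F_i$ by $t_i^2/\prod_{j\sim i}t_j$. Since the Cartan matrix is invertible, any nonzero factors can be obtained in this way. Finally, the proof of Proposition \ref{vertex:prp} constructs the parameters from the $F_i$ alone.
\end{proof}

For instance, the substitution $g\mapsto h-g$ multiplies $\varphi$ by a constant, so it does not change the equivalence class. This is the elliptic form of the symmetry $t\mapsto q/t$ of the Macdonald operators, where $q=e^{2\sqrt{-1}h}$ and $t=e^{2\sqrt{-1}g}$.

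The next statement covers all the generators of types $E_6$, $E_7$ and $E_8$ that are not reached by the formula of \cite{die-ems:generalized}.

\begin{corollary}[Higher Generators]\label{higher:cor}
Let $D_1,\ldots,D_n$ be a nondegenerate Macdonald system of type $E$, and let $\omega_j$ be a fundamental weight that is not small, i.e. $\langle\omega_j,\alpha\rangle\geq3$ for some root $\alpha$. Let $D$ be an operator supported in $P_{\omega_j}$ with the same vertex terms as $D_j$. If $D$ commutes with all $D_m$ for which $\hgt\omega_m<\hgt\omega_j$, then
$D=D_j+\sum_{\mu<\omega_j}c_\mu D^\mu$ with constants $c_\mu$.
\end{corollary}

\begin{proof}
By Theorem \ref{main:thm} we may assume that the vertex terms are standard. Apply Proposition \ref{centralizer:prp} to $D-D_j$.
\end{proof}

Thus a candidate formula for one of these generators can be certified by commuting it with the lower ones. No symmetry or regularity of its coefficients needs to be checked.

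\appendix
\section{The three steps of the proof}\label{app}
Conjugating a Macdonald system by $w\in W$ gives another one, with the chamber of $w$ as its dominant chamber. For standard vertex terms this replaces $\xi$ by $w^{-1}\xi$. We use this freedom to state local computations in the dominant chamber only.

\subsection{Step (i): The vertex terms}
Put
\[
C(X,Y):=XY(X+Y-\gamma)-\beta(X+Y)+\delta .
\]
We call the curve $\mathcal{C}:\ C(X-\kappa,Y-\kappa)=0$ a \emph{special cubic} if it is irreducible and $\beta\neq0$. The curve determines $(\kappa,\gamma,\beta,\delta)$. Dilation by $c\neq 0$ multiplies these constants by $(c,c,c^2,c^3)$. Hence
\begin{equation}\label{dilation:eq}
c\,\mathcal{C}=\mathcal{C}\quad\text{implies}\quad c=1 .
\end{equation}
Indeed, $\beta\neq0$ gives $c=\pm1$, and $c=-1$ would give $\gamma=\delta=0$, in which case $C$ is reducible.

The three points of $\mathcal{C}$ at infinity are smooth. The line $X+Y=\gamma+2\kappa$ meets $\mathcal{C}$ only at $(1:-1:0)$, so this point is a flex. We take it as the origin of the group law on the smooth locus, which is then isomorphic to one of the groups $\mathbb{C}/\Omega$. Negation interchanges $X$ and $Y$. Put $h:=(0:1:0)$, so that $-h=(1:0:0)$. The coordinate $Y=Y(z)$ has simple poles at $0$ and $h$. Horizontal lines pass through $-h$, so $Y(h-z)=Y(z)$. The point $z$ is therefore $(Y(z+h),Y(z))$.

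The function $Y$ is a constant multiple of $\varphi$ for some $g\notin\Omega\cup(h+\Omega)$. In the elliptic case, take for $g$ a zero of $Y$. In the other two cases, $Y$ is a linear combination of $1$ and $1/([z][z-h])$. The claim then follows from
\[
[z-g][z-h+g]=[z][z-h]+[g][h-g],
\]
because $[g][h-g]$ takes every complex value. The case without constant term corresponds to $g=\infty$.

It is a classical idea that three families of points, collinear according to a group law, lie on a cubic (cf. \cite{yuz:realization}). Here the points may coincide, so we argue directly.

\begin{lemma}\label{cubic:lem}
Let $f_1,f_2,f_3:\mathbb{Z}\to\mathbb{C}$, with $f_1$ and $f_2$ nondegenerate, and put
\[
\mathsf{p}_1(m):=(f_1(m+1),f_1(m)),\quad
\mathsf{p}_2(k):=(f_2(k+1),f_2(k)),\quad
\mathsf{p}_3(s):=(f_3(s),f_3(s+1)).
\]
Suppose that $\mathsf{p}_1(m)$, $\mathsf{p}_2(k)$, $\mathsf{p}_3(m+k)$ are collinear for all $m,k$. Then all these points are smooth points of one special cubic, its point $h$ is not torsion, and for some $u_1,u_2$ we have
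\[
\mathsf{p}_1(m)=u_1+mh,\qquad \mathsf{p}_2(k)=u_2+kh,\qquad \mathsf{p}_3(s)=-(u_1+u_2+sh).
\]
\end{lemma}

\begin{proof}
Write
\begin{align*}
(p,y,r)&=(f_1(m-1),f_1(m),f_1(m+1)),\\
(a,b,c,d)&=(f_2(k+2),f_2(k+1),f_2(k),f_2(k-1)).
\end{align*}
The point $\mathsf{p}_3(m+k)$ is collinear with $(y,p),(a,b)$ and also with $(r,y),(b,c)$. We eliminate its second coordinate from these two conditions. In the same way we eliminate the first coordinate of $\mathsf{p}_3(m+k-1)$. With $Z=f_3(m+k)-y$ the results are
\begin{align*}
Z\bigl((p-b)(r-b)-(a-y)(c-y)\bigr)&=(a-y)N,\\
Z\bigl((p-c)(r-c)-(b-y)(d-y)\bigr)&=(d-y)N,
\end{align*}
where $N=(p-y)(r-y)-(p-y)(b-y)-(r-y)(c-y)$. Hence $NB=0$, where
\begin{align*}
B:={}&(a-y)(p-c)(r-c)-(d-y)(p-b)(r-b)+(a-y)(d-y)(c-b)\\
={}&(a-d)\,pr+(c-b)\,y(p+y+r)+B_1(p+r)+B_2\,y+B_3 .
\end{align*}
The coefficients $B_1,B_2,B_3$ depend only on $a,b,c,d$.

Choose $m_0$ such that $p\neq y$ for $m\geq m_0$. For each such $m$, nondegeneracy of $f_2$ gives $N\neq0$, and so $B=0$, for all but finitely many $k$. The span of the vectors $(pr,\,y(p+y+r),\,p+r,\,y,\,1)$, $m\geq m_0$, is generated by finitely many of them. So there is a $k_0$ such that $B=0$ for all $m\geq m_0$ and $|k|\geq k_0$.

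The pairs $(a-d,c-b)$, $k\geq k_0$, span $\mathbb{C}^2$. Otherwise a nontrivial combination of $a+b+c$ and $b$ would be constant for $k\geq k_0$. A suitable combination of the relations $B=0$ therefore has the form
\[
y(p+y+r)-\kappa(p+r)+B_2'\,y+B_3'=0\qquad (m\geq m_0).
\]
Subtract $\kappa$ from all three sequences, which affects neither collinearity nor $B$. The relation becomes
\begin{equation}\label{dp:eq}
y(p+y+r-\gamma)=\beta\qquad(m\geq m_0),
\end{equation}
and $\beta\neq0$ by nondegeneracy. Since
\[
C(r,y)-C(y,p)=(r-p)\bigl(y(p+y+r-\gamma)-\beta\bigr),
\]
we can choose $\delta$ such that $\mathsf{p}_1(m)$ lies on $\mathcal{C}:\ C=0$ for all $m\geq m_0$. For large $m$ we have $p\neq r$, so
\begin{equation}\label{roots:eq}
C(X,y)=y(X-p)(X-r).
\end{equation}

Suppose that $\mathcal{C}$ is reducible. No line contains $\mathsf{p}_1(m)$ for infinitely many $m$, so $\mathcal{C}$ is the union of a line and an irreducible conic, and the conic contains $\mathsf{p}_1(m)$ for large $m$. Both components are symmetric under $X\leftrightarrow Y$. The line therefore passes through $(1:-1:0)$, and the equation of the conic has degree one in $X$. This forces $p=r$ for large $m$, a contradiction. So $\mathcal{C}$ is a special cubic.

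By \eqref{roots:eq}, for $|k|\geq k_0$ the polynomial
\[
(a-y)C(c,y)-(d-y)C(b,y)+y(a-y)(d-y)(c-b)
\]
vanishes at infinitely many $y$, and hence identically. At $y=0$ this reads $a(\delta-\beta c)=d(\delta-\beta b)$. For large $|k|$ we have $a\neq0$ and $b\neq c$, so $a\neq d$. At $y=a$ we then obtain $C(b,a)=0$. Thus $\mathsf{p}_2(k)\in\mathcal{C}$ for large $|k|$.

For large $m$, the horizontal line through $\mathsf{p}_1(m)$ meets $\mathcal{C}$ in the distinct smooth points $\mathsf{p}_1(m)$, $-\mathsf{p}_1(m-1)$ and $-h$. So $\mathsf{p}_1(m)=u_1+mh$ for $m\gg0$, and $h$ is not torsion. In the same way $\mathsf{p}_2(k)=u_2+kh$ for $k\ll0$.

Now fix $s$. The lines joining $\mathsf{p}_1(m)$ and $\mathsf{p}_2(s-m)$, $m\gg0$, are not all equal. Each contains both $\mathsf{p}_3(s)$ and $-(u_1+u_2+sh)$, so these two points coincide. The same argument, applied to the lines through $\mathsf{p}_1(m)$ and $\mathsf{p}_3(m+k)$ with $m\gg0$, determines $\mathsf{p}_2(k)$ for every $k$. It then determines $\mathsf{p}_1(m)$ for every $m$.
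\end{proof}

\begin{lemma}\label{face:lem}
In a Macdonald system let $i\sim j$. Then $F_{s_i,j}=cF_{s_j,i}$ for a constant $c\neq0$, and the sequences $(f_1,f_2,f_3)=(cF_i,F_j,F_{s_i,j})$ satisfy the collinearity condition of Lemma \ref{cubic:lem}.
\end{lemma}

\begin{proof}
Use the gauge $A_{\omega_l}=T_{\omega_l}$, and put $m=\langle\alpha_i,x\rangle$, $k=\langle\alpha_j,x\rangle$, $s=m+k$, $f_3=F_{s_i,j}$ and $f_3'=F_{s_j,i}$. By \eqref{exchange:eq}, the terms of $D_i$ and $D_j$ that differ from the highest shift by a combination of $\alpha_i$ and $\alpha_j$ are
\begin{align*}
&T_{\omega_i}+F_i(m)T_{\omega_i-\alpha_i}+F_j(k)f_3'(s)T_{\omega_i-\alpha_i-\alpha_j},\\
&T_{\omega_j}+F_j(k)T_{\omega_j-\alpha_j}+F_i(m)f_3(s)T_{\omega_j-\alpha_i-\alpha_j}.
\end{align*}
The last terms of the two lines commute, which gives $f_3'(s)f_3(s-1)=f_3(s)f_3'(s-1)$. So $f_3=cf_3'$. The coefficient of $T_{\omega_i+\omega_j-\alpha_i-\alpha_j}$ in $c[D_i,D_j]$ is
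\begin{multline*}
f_1(m+1)f_3(s+1)-f_1(m)f_3(s)+f_1(m)f_2(k+1)-f_1(m+1)f_2(k)\\
+f_2(k)f_3(s)-f_2(k+1)f_3(s+1).
\end{multline*}
Up to sign, this is the determinant whose vanishing expresses the collinearity.
\end{proof}

\begin{proposition}\label{vertex:prp}
After a rescaling and a gauge transformation, every nondegenerate Macdonald system has standard vertex terms with admissible parameters.
\end{proposition}

\begin{proof}
By Lemmas \ref{cubic:lem} and \ref{face:lem}, the points $(F_i(m+1),F_i(m))$ are Zariski dense in a special cubic. The Dynkin diagram is connected, so these $n$ cubics are dilates of each other. A rescaling multiplies the $F_i$ by arbitrary nonzero constants, so we can make them all equal to one curve $\mathcal{C}$, normalized by $Y=\varphi$. Then $F_i(m)=\varphi(u_i+mh)$. Choose $\xi$ with $\langle\alpha_i,\xi\rangle=u_i$. Now \eqref{Fstandard:eq} holds for $w=1$.

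Suppose that \eqref{Fstandard:eq} holds for $w$ and all $i$. We check it for $ws_j$ in three cases.
\begin{itemize}
\item If $i=j$, then \eqref{exchange:eq} gives $F_{ws_i,i}(m)=F_{w,i}(1-m)$, and we use $\varphi(h-z)=\varphi(z)$.
\item If $i\neq j$ and $i\not\sim j$, then $F_{ws_j,i}=F_{w,i}$, because both are defined by the same relation.
\item If $i\sim j$, we apply Lemmas \ref{face:lem} and \ref{cubic:lem} in the chamber of $w$. Here $c=1$ by \eqref{dilation:eq}, so $F_{ws_j,i}(s)=\varphi(\langle w(\alpha_i+\alpha_j),\xi\rangle+sh)$.
\end{itemize}
Hence \eqref{Fstandard:eq} holds for all $w$. Its values are finite and nonzero, so the parameters are admissible. A gauge transformation makes the $A_{\omega_i}$ standard. The relations \eqref{exchange:eq} then determine all other vertex terms, so these are standard too.
\end{proof}

\subsection{Step (ii): The remaining coefficients}
From now on the vertex terms are standard. Nothing needs to be proved for a minuscule $\omega_j$. The weights $\omega_8$ and $\omega_1$ of $E_8$ are treated in Lemma \ref{e8:lem}. For every other $j$ we define a set of nodes $K$ by
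\[
K:=\begin{cases}\{1,\ldots,j-1\}\cup\{n-1,n\}&\text{in type }D_n,\\
\{m\mid\hgt\omega_m<\hgt\omega_j\}&\text{in type }E.\end{cases}
\]
The orbits $W\omega_m$, $m\in K$, generate $P$: the group they generate contains $Q$ and maps onto $P/Q$. For $\mu$ dominant, let $W_\mu$ be its stabilizer and let $L_\mu$ be the lattice generated by the orbits $W_\mu\omega_m$, $m\in K$.

\begin{table}[hbt]
\begin{tabular}{|c|c|c|}
\hline
$R$ & $\hgt\omega_1,\ldots,\hgt\omega_n$ & $|\omega_1|^2,\ldots,|\omega_n|^2$\\ \hline\hline
$E_6$ & $8,11,15,21,15,8$ & $4/3,\,2,\,10/3,\,6,\,10/3,\,4/3$\\ \hline
$E_7$ & $17,\,49/2,\,33,\,48,\,75/2,\,26,\,27/2$ & $2,\,7/2,\,6,\,12,\,15/2,\,4,\,3/2$\\ \hline
$E_8$ & $46,68,91,135,110,84,57,29$ & $4,8,14,30,20,12,6,2$\\ \hline
\end{tabular}
\vspace{1ex}
\caption{Heights and squared lengths of the fundamental weights, from the tables in \cite{bou:groupes}.}\label{weights:tab}
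\end{table}

\begin{lemma}\label{weights:lem}
Let $\mu<\omega_j$ be dominant. Then $\mu_l=0$ for $l\notin K$, and the following hold.
\begin{itemize}
\item[a)] $L_\mu$ has finite index in $P$. If $\mu$ is neither zero nor fundamental, then $L_\mu=P$.
\item[b)] All $\mu_l$ are at most $2$, unless $R=E_8$, $j=4$ and $\mu=3\omega_8$. In that case, every dominant weight of height at most $\hgt\mu$ is $\leq\mu$.
\item[c)] If $\mu_l=2$, $l'\neq l$ and $l'\not\sim l$, then $\mu-\alpha_l+\alpha_{l'}$ is not dominant.
\end{itemize}
\end{lemma}

\begin{proof}
In type $D_n$ the weight $\mu$ is zero or one of $\omega_{j-2},\omega_{j-4},\ldots$. In type $E$ we use $\hgt\mu<\hgt\omega_j$, $|\mu|<|\omega_j|$ and Table \ref{weights:tab}. In both cases the first assertion is clear.

a) The complement $U$ of $K$ is connected. Suppose that some node $m\in K$ adjacent to $U$ has $\mu_m=0$. Then $\alpha_m=\omega_m-s_m\omega_m$ lies in $L_\mu$. By $W_\mu$-invariance, so do all $\alpha_l$ with $l\in U$. Hence $L_\mu$ has finite index. Such a node $m$ exists if $\mu=0$. It also exists if $\mu$ is fundamental, because $U$ has at least two neighbors. (The only exception is $R=E_7$, $j=1$, where $\mu=0$.)

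Now let $\mu$ be neither zero nor fundamental. Then $j=4$ in $E_6$, $j\in\{3,4,5\}$ in $E_7$, and $j\in\{3,4,5,6\}$ in $E_8$. The one further candidate allowed by heights, $\mu=2\omega_8$ with $j=2$, has $|\mu|=|\omega_2|$. In each case $U$ is a segment of the chain $1,3,4,\ldots,n$. The fundamental weights of its two neighbors in this chain have total height greater than $\hgt\omega_j$. So one of these neighbors can serve as $m$. Starting from $m$ and moving along $U$, the relations $\alpha_l=2\omega_l-\sum_{l'\sim l}\omega_{l'}$ show that $L_\mu$ contains every fundamental weight.

b) If $\mu_l\geq3$, then $9|\omega_l|^2<|\omega_4|^2$, which forces $R=E_8$ and $l=8$. Since $|3\omega_8+\omega_m|^2\geq32$ for all $m$, we get $\mu=3\omega_8$. Then $6=\langle\mu,\omega_8\rangle\leq\langle\omega_j,\omega_8\rangle$ gives $j=4$. The other dominant weights of height at most $87$ are
\[
0,\ \omega_8,\ \omega_1,\ \omega_7,\ 2\omega_8,\ \omega_2,\ \omega_1+\omega_8,\ \omega_6,\ \omega_7+\omega_8,
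\]
and each of them is $\leq3\omega_8$.

c) Suppose that $\mu-\alpha_l+\alpha_{l'}$ is dominant. Its $l'$-th coordinate is at least $2$, so both $2\hgt\omega_l$ and $2\hgt\omega_{l'}$ are less than $\hgt\omega_4$. Hence $\{l,l'\}$ is $\{1,6\}$ in $E_6$, $\{1,7\}$ in $E_7$, and $\{1,7\}$ or $\{1,8\}$ in $E_8$. These nodes have no common neighbor, so dominance requires $\mu_m\geq1$ for all $m\sim l'$. But then $\hgt\mu\geq2\hgt\omega_l+2\hgt\omega_{l'}-1>\hgt\omega_4$, which is impossible.
\end{proof}

\begin{proposition}\label{centralizer:prp}
Let $D_m$, $m\in K$, be commuting operators supported in $P_{\omega_m}$ with standard vertex terms. Let $X$ be supported in $P_{\omega_j}\setminus W\omega_j$ and commute with all of them. Then $X$ is a linear combination of the $D^\mu$ with $\mu<\omega_j$ dominant.
\end{proposition}

\begin{proof}
Assume $X\neq0$, and let $S$ be the union of the $W$-orbits that meet the support of $X$. Choose $\mu\in S$ of maximal height. Every element of $S$ of this height is dominant. For $\nu\in W\mu$, write the term of $X$ with shift $\nu$ as $r_\nu A_\nu$. It suffices to show that all the functions $r_\nu$ equal one constant $r$. We can then replace $X$ by $X-rD^\mu$ and use induction.

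\smallskip\noindent\emph{1. Vertices.}
Let $m\in K$ and $w\in W_\mu$. The weight $\mu+w\omega_m$ is the sum of an element of $S$ and an element of $P_{\omega_m}$ in only one way. So $r_\mu A_\mu$ commutes with $A_{w\omega_m}$. Hence $r_\mu$ is $L_\mu$-periodic, and likewise $r_{w\mu}$ is $wL_\mu$-periodic for all $w\in W$.

We show below that $r_\mu=r_{s_l\mu}$ whenever $d:=\mu_l>0$. The same then holds in every chamber, so all $r_\nu$ coincide. Their common value is periodic under all $W\omega_m$, $m\in K$, and is therefore constant.

\smallskip\noindent\emph{2. Edges, for $d\leq2$.}
Consider the terms of $[D_l,X]$ with shifts on the line $\mu+\omega_l+\mathbb{Z}\alpha_l$. A weight $\eta\in S$ that contributes has the form $\eta=\mu-e\alpha_l+\zeta$, where $\zeta\in Q^+$ does not involve $\alpha_l$. Then $s_l\eta=\mu-e'\alpha_l+\zeta$ with $e+e'=d+\langle\zeta,\alpha_l\rangle\leq d$. Maximality of the height gives $e,e'\geq\hgt\zeta$.

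If $\zeta\neq0$, then $d=2$, $e=1$ and $\zeta=\alpha_{l'}$ with $l'\not\sim l$. So $\eta$ has maximal height and is dominant, contrary to Lemma \ref{weights:lem} c). Hence $\zeta=0$ and $0\leq e\leq d$. It follows that the part of $X$ on the segment from $\mu$ to $s_l\mu$ commutes with $H:=A_{\omega_l}+A_{s_l\omega_l}$.

Pass to the gauge $A_{\omega_m}=T_{\omega_m}$ and put $\omega=\omega_l$, $\omega'=s_l\omega_l$, $F=F_l$, $k=\langle\alpha_l,x\rangle$, $r=r_\mu$ and $r'=r_{s_l\mu}$. Then $H=T_\omega+F(k)T_{\omega'}$. We remove the right factor $T_{\mu-d\omega}$, which commutes with $H$, from the part of $X$ on the segment.

If $d=1$, what remains is $rT_\omega+r'F(k)T_{\omega'}$. The coefficient of $T_{\omega+\omega'}$ in its commutator with $H$ gives
\begin{equation}\label{edge:eq}
F(k+1)\bigl(r(x)-r'(x+\omega)\bigr)=F(k)\bigl(r(x+\omega')-r'(x)\bigr).
\end{equation}
Both brackets are constant on the cosets of a sublattice of finite index, and $k$ takes infinitely many values on each coset. By nondegeneracy both brackets vanish. Since $r$ is $\omega$-periodic, $r=r'$.

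If $d=2$, then $r$ and $r'$ are constant by Lemma \ref{weights:lem} a). After subtracting $r'H^2$ we are left with an operator $(r-r')T_{2\omega}+bT_{\omega+\omega'}$ that commutes with $H$. This means
\[
b(x+\omega)-b(x)=(r-r')\bigl(F(k+2)-F(k)\bigr),\qquad b(x+\omega')=b(x).
\]
Translation by $\omega'$ lowers $k$ by one, so $(r-r')(F(k+2)-F(k))$ is constant. By nondegeneracy $r=r'$.

\smallskip\noindent\emph{3. A triangle, for $d=3$.}
By Lemma \ref{weights:lem}, here $R=E_8$, $\mu=3\omega_8$, $K$ contains $6,7,8$, the $r_\nu$ are constant, and $S\subset P_\mu$. Put
\[
\epsilon_1=\omega_8,\qquad \epsilon_2=\omega_8-\alpha_8,\qquad \epsilon_3=\omega_8-\alpha_8-\alpha_7,
\]
so that $\omega_7=\epsilon_1+\epsilon_2$ and $\omega_6=\epsilon_1+\epsilon_2+\epsilon_3$. For $\{a,b,c\}=\{1,2,3\}$ we abbreviate
\[
A_a=A_{\epsilon_a},\quad B_c=A_{\epsilon_a+\epsilon_b},\quad Z=A_{\omega_6},\quad T_a=T_{\epsilon_a},\quad x_{ab}=\langle\epsilon_a-\epsilon_b,\xi+hx\rangle .
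\]
Formula \eqref{V:eq} gives
\[
A_bA_a=\varphi(x_{ab})B_c,\quad A_cB_c=\varphi(x_{ac})\varphi(x_{bc})Z,\quad B_cA_c=\varphi(x_{ca})\varphi(x_{cb})Z .
\]
The part of $X$ on the face of $P_\mu$ spanned by the $3\epsilon_a$ has the form
\[
\sum_a r_aA_a^3+\sum_{a\neq b}y_{ab}A_aB_c+uZ ,
\]
with constants $r_a$ and functions $y_{ab}$, $u$. Because $S\subset P_\mu$, this part commutes with the corresponding faces $A_1+A_2+A_3$, $B_1+B_2+B_3$ and $Z$ of $D_8$, $D_7$ and $D_6$. We must show that $r_1=r_2$.

The shift $3\epsilon_a+\epsilon_b$ in the first commutator gives
\[
y_{ab}(x+\epsilon_a)-y_{ab}(x)=r_a\bigl(\varphi(x_{ab}+3h)-\varphi(x_{ab})\bigr).
\]
The shift $3\epsilon_a+2\epsilon_b$ in the second commutator shows that $y_{ab}$ is periodic under $\epsilon_a+\epsilon_b$. The third shows that it is periodic under $\omega_6$. On a fixed coset of $\mathbb{Z}\epsilon_1+\mathbb{Z}\epsilon_2+\mathbb{Z}\epsilon_3$ we therefore have
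\[
y_{ab}=r_a\Sigma(x_{ab})+t_{ab},\qquad \Sigma(z):=\varphi(z)+\varphi(z+h)+\varphi(z+2h),
\]
with constants $t_{ab}$. The shift $\epsilon_a+\omega_6$ in the first commutator now gives $u-T_au=G_a$, where
\[
G_a:=\sum_{b\neq a}\bigl(r_a\Sigma(x_{ab})+t_{ab}\bigr)
\bigl(\varphi(x_{ac})\varphi(x_{bc})-\varphi(x_{ac}+2h)\varphi(x_{bc}+h)\bigr).
\]
Hence $G_1+T_1G_2=G_2+T_2G_1$. Since $h$ is not torsion, this is an identity of rational functions of $(x_{12},x_{13})\in(\mathbb{C}/\Omega)^2$.

Fix a generic value $z=x_{13}$ and take residues at $x_{12}=2h$. Write $\varphi_k=\varphi(z+kh)$. Let $\varrho\neq0$ be the residue of $\varphi$ at $h$, so that its residue at $0$ is $-\varrho$. The function $\Sigma$ has poles only at $h$ and $-2h$, with residues $\varrho$ and $-\varrho$. The poles of $G_1$ in $x_{12}$ lie in $\{h,0,-h,-2h\}$, and those of $G_2$ lie in the opposite set. So $G_1$ and $T_1G_2$ are regular at $x_{12}=2h$. The residues of $T_2G_1$ and $G_2$ are, respectively,
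\begin{align*}
&\varrho\varphi_0\bigl(r_1(\varphi_{-1}-\varphi_2)+r_1(\varphi_0+\varphi_1+\varphi_2)+t_{13}\bigr),\\
&\varrho\varphi_0\bigl(r_2(\varphi_{-2}-\varphi_1)-r_2(\varphi_{-2}+\varphi_{-1}+\varphi_0)-t_{23}\bigr).
\end{align*}
Their sum must vanish, so
\[
(r_1-r_2)(\varphi_{-1}+\varphi_0+\varphi_1)+t_{13}-t_{23}=0 .
\]
The functions $1,\varphi_{-1},\varphi_0,\varphi_1$ are linearly independent, and hence $r_1=r_2$.
\end{proof}

In type $E_8$ there is no minuscule weight to start the induction. Here $P_{\omega_8}=R\cup\{0\}$, $P_{\omega_1}=W\omega_1\cup P_{\omega_8}$ and $P_{\omega_7}=W\omega_7\cup P_{\omega_1}$.

\begin{lemma}\label{e8:lem}
For $R=E_8$, two Macdonald systems with the same standard vertex terms have the same $D_8$ and $D_1$ after triangular changes.
\end{lemma}

\begin{proof}
Let $\sum_{\alpha\in R}r_\alpha A_\alpha$ be the difference of the parts of the two operators $D_1$ with shifts in $R$.

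Consider the coefficients of $[D_7,D_1]$ at $\omega_8+w\omega_7$, $w\in W_{\omega_8}$. These weights have inner product $5$ with $\omega_8$. The inner product with $\omega_8$ is at most $2$ on $P_{\omega_1}$ and at most $3$ on $P_{\omega_7}$. So these coefficients involve only vertex terms and the term of $D_1$ with shift $\omega_8$. Subtracting the equations for the two systems, we find that $r_{\omega_8}$ is periodic under $W_{\omega_8}\omega_7$. This orbit generates a lattice of finite index.

The coefficients of $[D_8,D_1]$ at weights of squared length $6$ or $8$ involve only vertex terms and the terms of $D_1$ with shifts in $R$. At $2\omega_8$ they show that $r_{\omega_8}$ is $\omega_8$-periodic. At $2\omega_8-\alpha_8$ they give \eqref{edge:eq} with $l=8$. The same holds in every chamber. As in the proof of Proposition \ref{centralizer:prp}, all $r_\alpha$ equal one constant. We remove it by adding a multiple of $D_8$ to $D_1$ in one of the systems.

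The two operators $D_8$ now differ by a function $e$, and the two operators $D_1$ by a function $e'$. The coefficients of $[D_8,D_1]$ at $W\omega_1$ show that $e$ is periodic under $W\omega_1$, and hence constant. The coefficients at the roots then show that $e'$ is constant.
\end{proof}

\begin{proposition}\label{unique:prp}
Two Macdonald systems with the same standard vertex terms differ by triangular changes.
\end{proposition}

\begin{proof}
The operators for minuscule weights agree. In type $E_8$, Lemma \ref{e8:lem} lets us assume that $D_8$ and $D_1$ agree. We treat the remaining $j$ in order of increasing index in type $D$, and of increasing height in type $E$. Once the $D_m$, $m\in K$, agree, the difference of the two operators $D_j$ satisfies the hypotheses of Proposition \ref{centralizer:prp}. A triangular change therefore removes it.
\end{proof}

\subsection{Step (iii): Existence}
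We use the following result of \cite{che:difference,kom-hik:affine}; see also \cite[Sec. 4]{cha:dunkl}. Let $[z]$ be elliptic and let $g$ not be torsion. Then there are commuting $W$-invariant analytic difference operators in $y\in P\otimes\mathbb{C}$, one for each $\omega_i$, with shifts in $hP_{\omega_i}$ and vertex coefficients $V_\nu(y)$. They arise by expanding a product of $2\hgt\omega_i$ elliptic $R$-matrices. Consequently each coefficient is a homogeneous polynomial of degree $2\hgt\omega_i$, independent of the parameters, in the functions
\begin{equation}\label{factor:eq}
\frac{[z+lg]}{[z][lg]},\qquad z=\langle\alpha,y\rangle+kh\quad(\alpha\in R,\ k\in\mathbb{Z},\ l\in\mathbb{Z}\setminus\{0\}).
\end{equation}

\begin{proposition}\label{exist:prp}
For all admissible parameters there is a Macdonald system with the associated standard vertex terms.
\end{proposition}

\begin{proof}
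The trigonometric operators follow by letting $\operatorname{Im}\tau\to\infty$. The rational ones follow by scaling $y,h,g$ to zero and using homogeneity. In these two cases \eqref{factor:eq} equals $\cot z+\cot lg$ and $1/z+1/(lg)$, respectively, so we may also let $\operatorname{Im}g\to\infty$. By admissibility all these operators can be restricted to $y\in\xi+hP$. This settles every case except a finite torsion value of $g$.

For such a value, let $D_i(\varepsilon)$ be the operators with coupling $g+\varepsilon$. Their coefficients at each lattice point are meromorphic in $\varepsilon$, with poles at $\varepsilon=0$ of uniformly bounded order. The vertex coefficients are regular at $\varepsilon=0$. We remove the poles in the order used for Proposition \ref{unique:prp}.

Suppose that the $D_m(\varepsilon)$, $m\in K$, are regular, and that $D_j(\varepsilon)=\varepsilon^{-N}X+O(\varepsilon^{1-N})$ with $N>0$. Then $X$ has no vertex terms and commutes with the $D_m(0)$. By Proposition \ref{centralizer:prp}, $X=\sum c_\mu D^\mu(0)$. Subtracting $\varepsilon^{-N}\sum c_\mu D^\mu(\varepsilon)$ from $D_j(\varepsilon)$ lowers the order of the pole, and we repeat.

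In type $E_8$ we first apply the proof of Lemma \ref{e8:lem} with leading polar parts in place of differences. This treats successively the terms of $D_1$ with shifts in $R$, the zero-shift term of $D_8$, and the zero-shift term of $D_1$. At each stage the equations used are linear in the terms under consideration, and all other terms that occur in them are already regular. So the leading polar parts satisfy the same homogeneous equations as the differences did, and triangular changes remove them.

When all poles have been removed, we set $\varepsilon=0$.
\end{proof}

\end{document}
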